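# Entanglement and exact finite-size scaling in an atom-molecule conversion system with atomic hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transition from a pure molecular phase to a mixed atom-molecule phase driven by atomic hopping, for any fixed number of atomic modes. We determine the atom-molecule entanglement entropy $S$ up to an error that vanishes as the particle number $N\to\infty$, uniformly across the transition. In the critical region, $S$ is the sum of $\frac13\ln N$, a universal scaling function, and a strictly positive correction of order $N^{-1/6}$. The peak of $dS/dJ$, where $J$ is the hopping strength, therefore grows with exponent exactly $2/3$. This value is approached slowly from above, whereas earlier fits gave $0.71$–$0.73$. We also prove that the minimal gap and maximal fidelity susceptibility scale as $N^{-1/3}$ and $N^{4/3}$. Finally, the phase boundary is independent of the atomic interaction precisely down to a critical attraction, beyond which the transition is of first order.

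## I. Introduction

A quantum phase transition (QPT) is sharp only in the thermodynamic limit, so its study in a finite system rests on finite-size scaling. Atom-molecule condensates are a convenient setting, because a few modes already support a QPT. The two-mode system has been examined through its entanglement, gap and fidelity [1–3]. Versions with a second molecular mode [4] and with coherent three-body recombination [5] have also been considered.

Hui, Lu, Xu and Li [6] added hopping between two hyperfine states and showed that it can drive the transition. Their mean-field boundary did not depend on the interaction. They located the extrema of the gap, the fidelity susceptibility and $dS/dJ$ by exact diagonalization for $60\le N\le200$, and fitted exponents that vary with the interaction.

For other collective models, a gap exponent $1/3$ [7] and a fidelity exponent $4/3$ [8] are familiar. So is the description of the critical region by a quartic oscillator [9,10], an idea we use below. The closest work on the entropy is by Vidal, Dusuel and Barthel [11]. From a scaling hypothesis and numerics, they found $\frac13\ln N$ at the critical point of the two-level BCS model and $\frac12\ln N$ in its ordered phase. These arguments do not give the entropy scaling function or its corrections.

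In this paper we solve the scaling problem of Ref. [6] with proofs and without a scaling hypothesis. The main new result is the entropy expansion (12) and its derivative (13). Our estimates are uniform in $J$, so they also control the global extrema measured in Ref. [6].

Section II gives the model and its phase boundary. Section III treats the gap, the fidelity susceptibility and the entropy. Section IV is a summary.

## II. Model and phase diagram

With no detuning between the hyperfine states, as in the calculations of Ref. [6], the Hamiltonian is

$$
\begin{aligned}
H={}&-J(\alpha_1^\dagger\alpha_2+{\rm h.c.})+\frac{U}{2N}\sum_i\alpha_i^{\dagger2}\alpha_i^2+\frac{U'}{N}\alpha_1^\dagger\alpha_2^\dagger\alpha_2\alpha_1\\
&+\frac{g}{\sqrt N}(b^\dagger\alpha_1\alpha_2+{\rm h.c.})-\frac{\delta_b}{2}\Big(\sum_i\alpha_i^\dagger\alpha_i-b^\dagger b\Big).
\end{aligned}\tag{1}
$$

Here $\alpha_i$ and $b$ annihilate atoms and molecules, $g>0$, and the conserved particle number $N$ is even.

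Put $\alpha_{1,2}=(a_0\mp ia_1)/\sqrt2$, change the sign of $b$, and eliminate the molecule number. Up to a constant, (1) becomes the case $M=2$, $(\tau_0,\tau_1)=(1,-1)$ of

$$
H=\sum_{k=0}^{M-1}(\varepsilon-J\tau_k)n_k+\frac{U n(n-1)}{2N}+\frac DN K^\dagger K-\gamma\big[\zeta(n)K+K^\dagger\zeta(n)\big].\tag{2}
$$

This operator acts on Fock states with even $n=\sum_kn_k\le N$, and

$$
K=\tfrac12\sum_ka_k^2,\quad \zeta(n)=\sqrt{(1-n/N)_+},\quad \varepsilon=-\tfrac34\delta_b,\quad \gamma=\frac g{\sqrt2},\quad D=U'-U .
$$

We write $x_\pm=\max(\pm x,0)$.

We treat (2) for any fixed $M\ge2$ and any $1=\tau_0>\tau_1\ge\dots\ge\tau_{M-1}$. This covers every real symmetric hopping matrix with a simple positive top eigenvalue, with the collective interactions shown. Throughout, $J$ lies in a compact interval $I$ on which

$$
J(1-\tau_1)>D_+ .\tag{3}
$$

For (1) this reads $2J>(U'-U)_+$. The positive constants $c,C$ do not depend on $N$ or on $J\in I$.

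Let $\tilde U=2U+D$, which equals $U+U'$ for (1). The mean-field energy at atomic fraction $\rho$ is

$$
F(\rho)=(\varepsilon-J)\rho+\tfrac14\tilde U\rho^2-\gamma\rho\sqrt{1-\rho},\qquad F''=\frac{\tilde U}2+\frac{\gamma(4-3\rho)}{4(1-\rho)^{3/2}} .
$$

**Theorem 1.** *Define*

$$
J_c=\begin{cases}\varepsilon-\gamma,&\tilde U\ge-2\gamma,\\ \varepsilon+\tilde U/4+\gamma^2/\tilde U,&\tilde U<-2\gamma.\end{cases}
$$

*For $J\ne J_c$, the ground-state fraction $\langle n\rangle/N$ converges to the unique minimizer $\rho_*$ of $F$. It vanishes for $J<J_c$ and is positive for $J>J_c$. It is continuous at $J_c$ if $\tilde U\ge-2\gamma$, and otherwise jumps by $1-4\gamma^2/\tilde U^2$.*

*Proof.* Put $p_k=(a_k-a_k^\dagger)/(i\sqrt2)$, $p=p_0$ and $n_\perp=n-n_0$. Direct expansion gives

$$
-\tfrac12\big[\zeta(n)a_k^2+{\rm h.c.}\big]=p_k\zeta(n-1)p_k-\tfrac12\big[n_k\zeta(n-2)+(n_k+1)\zeta(n)\big].\tag{4}
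$$

For $k\ne l$ we have $\pm(a_k^{\dagger2}a_l^2+{\rm h.c.})\le2n_kn_l+n_k+n_l$. Apply this to all cross terms of $K^\dagger K$ for an upper bound, and to those involving mode $0$ for a lower bound:

$$
\tfrac14n^2-nn_\perp-Cn\le K^\dagger K\le\tfrac14n^2+Cn .
$$

Together with (3), (4) and $\zeta(n-2)\le\zeta(n)+\sqrt{2/N}$, this yields

$$
H\ge\gamma\,p\,\zeta(n-1)\,p+NF(n/N)+cn_\perp-C\sqrt N.\tag{5}
$$

An equal superposition of $\lfloor\sqrt N\rfloor$ consecutive even values of $n_0$ near $N\rho_*$, with $n_\perp=0$, has energy $NF(\rho_*)+O(\sqrt N)$. Hence $n/N$ concentrates at the minimizer whenever that is unique.

The function $F(\rho)/\rho$ has minimum $J_c-J$. It is attained at $\rho=0$ if $\tilde U\ge-2\gamma$, and at $\sqrt{1-\rho}=-2\gamma/\tilde U$ otherwise. Since $F''$ is strictly increasing, $F$ has at most one interior local minimum. The claims follow. ∎

Thus the interaction-independent boundary of Ref. [6] is exact when $\tilde U\ge-\sqrt2g$, and fails below this value.

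## III. Quantum phase transition

From now on $\tilde U>-2\gamma$ and $J_c$ is interior to $I$. Let $\psi$ be the real normalized ground state, $\Delta E=E_1-E_0$ the gap, and $\chi=\|\partial_J\psi\|^2$ the fidelity susceptibility.

Particle conservation makes the molecular density matrix diagonal. The entanglement entropy, in natural units, is therefore

$$
S=S[P]=-\sum_mP_m\ln P_m,\qquad P_m={\rm Prob}(n=2m).
$$

Set $t=J-J_c$ and

$$
\omega=N^{-1/3}+|t|^{1/2},\qquad \sigma=\begin{cases}1/\omega,&t<0,\\ \sqrt{N\omega},&t\ge0.\end{cases}
$$

**Theorem 2.** *For large $N$ and all $J\in I$,*

$$
c\omega\le\Delta E\le C\omega,\qquad \sqrt\chi+|dS/dJ|\le C\sigma/\omega,\qquad |S-\ln\sigma|\le C.\tag{6}
$$

*If $N^{2/3}t\to-\infty$, then $S=S[P^B]+o(1)$, where*

$$
\sum_mP^B_mz^m=\prod_{k\ge0}\Big(\frac{1-r_k}{1-r_kz}\Big)^{1/2},\qquad r_k=\frac{\Omega_k-\nu_k}{\Omega_k+\nu_k},\tag{7}
$$

*with $\Omega_k=\varepsilon-J\tau_k$ and $\nu_k=(\Omega_k^2-\gamma^2)^{1/2}$. If $N^{2/3}t\to+\infty$, then*

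$$
S=\tfrac12\ln(2\pi e\,v)+o(1),\qquad v=\frac N4\Big(\frac{\gamma\rho_*\sqrt{1-\rho_*}}{F''(\rho_*)}\Big)^{1/2}.\tag{8}
$$

For the remaining region, define

$$
\ell=\Big(\frac{\gamma N}{\tilde U+2\gamma}\Big)^{1/3},\qquad \lambda=\frac{2\ell^2t}{\gamma},\qquad \mathfrak h_\lambda=-y\partial_y^2-\tfrac12\partial_y+y^2-\lambda y,\tag{9}
$$

with $\mathfrak h_\lambda$ acting in $L^2(\mathbb R_+,dy/\sqrt{\pi y})$. Under $y=x^2/4$, it is the even sector of $-\partial_x^2+x^4/16-\lambda x^2/4$.

Its eigenvalues $\mathcal E_i(\lambda)$ are simple. Its normalized eigenfunctions are analytic in $\lambda$ and smooth on $[0,\infty)$, and they decay rapidly together with their derivatives. The ground state $f=f_\lambda$ is positive, and $|\ln f|$ grows polynomially. These are standard facts for a polynomial potential. Put

$$
G=\mathcal E_1-\mathcal E_0,\qquad X=\|\partial_\lambda f\|^2,\qquad s(\lambda)=-\int_0^\infty\frac{f^2}{\sqrt{\pi y}}\ln\frac{f^2}{\sqrt{\pi y}}\,dy .
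$$

These three functions are independent of all model parameters. With $r_k$ evaluated at $J_c$, define also

$$
\sum_mW_mz^m=\frac1{\sqrt{1-z}}\prod_{k\ge1}\Big(\frac{1-r_k}{1-r_kz}\Big)^{1/2},
$$

$$
B=\lim_{x\to\infty}\Big[-\sum_{m\le x}W_m\ln W_m-\sqrt{x/\pi}\,(\ln\pi x-2)\Big].
$$

**Theorem 3.** *Uniformly for bounded $\lambda$,*

$$
\Delta E=\frac\gamma\ell\big[G(\lambda)+O(\ell^{-1})\big],\tag{10}
$$

$$
\chi=\frac{4\ell^4}{\gamma^2}\big[X(\lambda)+O(\ell^{-1})\big],\tag{11}
$$

$$
S=\ln\ell+s(\lambda)+\frac{Bf_\lambda(0)^2}{\sqrt\ell}+O\Big(\frac{\ln^2\ell}\ell\Big),\tag{12}
$$

$$
\frac{dS}{dJ}=\frac{2\ell^2}\gamma\Big[s'(\lambda)+\frac{B\,\partial_\lambda f_\lambda(0)^2}{\sqrt\ell}+O\Big(\frac{\ln^2\ell}\ell\Big)\Big].\tag{13}
$$

*Moreover, $B>0$ and $\partial_\lambda f_\lambda(0)^2<0$ for every $\lambda$.*

Any sequence of parameters has a subsequence covered by (7), (8) or (12). These formulas therefore determine $S$ up to $o(1)$ on all of $I$.

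**Corollary.** *The extrema over $I$ are asymptotically as in Table I, with finite nonzero amplitudes. They occur at $J_c+O(N^{-2/3})$, and the corresponding values of $\lambda$ accumulate only at extremizers of $G$, $X$ and $s'$, respectively. For some constant $\beta>0$,*

$$
\max_I\frac{dS}{dJ}=\frac{2\ell^2}\gamma\Big[\max s'-\frac{\beta+o(1)}{\sqrt\ell}\Big].\tag{14}
$$

**Table I.** Exponents of $N$. The fitted values are quoted from Ref. [6].

| Quantity | Fitted | Exact | Leading term |
|---|---|---|---|
| $\min\Delta E$ | $-0.33$ to $-0.31$ | $-1/3$ | $\gamma\ell^{-1}\min G$ |
| $\max\chi$ | $1.28$ to $1.34$ | $4/3$ | $4\gamma^{-2}\ell^4\max X$ |
| $\max dS/dJ$ | $0.71$ to $0.73$ | $2/3$ | $2\gamma^{-1}\ell^2\max s'$ |

### A. Energy gap

We compare $H$ with a reference operator adapted to each $J$. Put

$$
n_*=2j_*=N\rho_*,\quad \xi=n_0-n_*,\quad \mu=\gamma\sqrt{1-\rho_*},\quad \kappa=\tfrac12F''(\rho_*),\quad \Gamma=\mu-\tfrac12D\rho_* .
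$$

On $I$, the function $F$ is uniformly convex, $F'(\rho_*)=t_-$, $\rho_*\asymp t_+$, and $\rho_*$ stays away from $1$.

For $k\ge1$, let $\Omega_k=J(1-\tau_k)+t_-+\Gamma$, which agrees with (7) when $t\le0$. By (3), $\Omega_k-|\Gamma|\ge c$. With $L=\frac12\sum_{k\ge1}a_k^2$, a Bogoliubov transformation gives

$$
\sum_{k\ge1}\Omega_kn_k-\Gamma(L+L^\dagger)=\sum_{k\ge1}\nu_kc_k^\dagger c_k+{\rm const},\qquad \nu_k=\sqrt{\Omega_k^2-\Gamma^2}\ge c .
$$

Write $|{\rm vac}\rangle$ for the vacuum of the $c_k$, and $\mathcal N=\sum c_k^\dagger c_k$. Then $n_\perp\le C(\mathcal N+1)$.

On the full Fock space with even $n$, define

$$
H_0=h+\sum_{k\ge1}\nu_kc_k^\dagger c_k,\qquad h=\mu p^2+t_-n_0+\kappa\xi^2/N .
$$

We need a convenient form of $p^2$. Let $w_j=4^{-j}\binom{2j}j\sim(\pi j)^{-1/2}$, and write an even single-mode state as $\varphi=\sum_j\sqrt{w_j}\,v_j|2j\rangle$. Since $(2j+2)w_{j+1}=(2j+1)w_j$,

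$$
\|\varphi\|^2=\sum_jw_j|v_j|^2,\qquad \|p\varphi\|^2=\sum_j(j+\tfrac12)w_j|v_{j+1}-v_j|^2.\tag{15}
$$

Telescope $|v_j|^2$ from infinity, and use Cauchy–Schwarz with $[(j+\frac12)w_j]^{-1}\le Cw_{j+1}$. This gives

$$
|\langle2j|\varphi\rangle|^2\le C(j+1)^{-1/2}\|\varphi\|\,\|p\varphi\|.\tag{16}
$$

**Lemma 1.** *The eigenvalues of $H_0$ satisfy $\Lambda_i=O(\omega)$ for each fixed $i$, and $\Lambda_1-\Lambda_0\ge c\omega$ for large $N$. The ground state is $\Phi=\varphi\otimes|{\rm vac}\rangle$ with $\varphi$ even.*

*Proof.* It suffices to treat sequences of parameters in each of three regimes.

(a) $N^{2/3}t\to-\infty$. Here $h\ge\gamma p^2+t_-n_0$. The latter operator has levels $(\nu_0-t_-)/2+i\nu_0$, where $\nu_0=[t_-(t_-+2\gamma)]^{1/2}\asymp\omega$. On its low eigenstates, the remaining term $\kappa n_0^2/N$ has expectation $O(N^{-1}\nu_0^{-2})=o(\omega)$. The low levels therefore agree up to $o(\omega)$, and $\varphi$ approaches the squeezed vacuum with parameter $r_0$.

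(b) $\lambda$ converges. Interpolate $\ell^{1/4}v_j$ linearly in $y=j/\ell$. By (15), the coefficients of the quadratic form of $(\ell/\gamma)h$ converge locally uniformly on $(0,\infty)$ to those of $\mathfrak h_\lambda+\lambda_+^2/4$.

A normalized sequence with bounded rescaled energy is then bounded in $H^1_{\rm loc}$. No norm escapes to infinity, because the potential is confining. None escapes to $y=0$, by (16). A subsequence thus converges in norm, and the energy is lower semicontinuous along it.

Conversely, sampling smooth compactly supported functions on $[0,\infty)$, which form a core, reproduces the limiting form. The min-max principle gives convergence of the even eigenvalues. The ground state converges too, since its limit is simple.

(c) $N^{2/3}t\to+\infty$. Put $d^2=2v$, with $v$ from (8). Then $d\to\infty$ and $d/j_*\to0$. Interpolate $(d\,w_{\lfloor j_*\rfloor})^{1/2}v_j$ in $z=(j-j_*)/d$. The argument of (b) shows that $h/\sqrt{2\kappa\mu\rho_*}$ converges to $-\partial_z^2+z^2$. The energy unit here is comparable to $\omega$. In particular, $\varphi$ approaches a Gaussian with variance $v$ in $j$.

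It remains to consider odd $n_0$. Then $n_\perp$ is odd, so $\mathcal N\ge1$ and the energy is raised by at least $c$. The odd spectrum of $h$ lies above $\Lambda_0-o(1)$. In (a) this follows from the operator inequality, and in (b) from $\Lambda_0\to0$. In (c) the same compactness argument applies, because (15) holds as a lower bound with weights $1/[(2j+1)w_j]$ and with $j+1$ in place of $j+\frac12$. ∎

**Lemma 2.** *There is a number $E_*=NF(\rho_*)+O(1)$ such that, uniformly on $I$,*

$$
H-E_*\ge cH_0-o(\omega),\qquad E_i-E_*=\Lambda_i+o(\omega),\qquad \|\psi-\Phi\|\to0,\tag{17}
$$

*for each fixed $i$ and a suitable sign of $\psi$.*

*Proof.* We localize in the occupation numbers, as in Ref. [12]. Put $\delta=N^{-1/8}$, and first consider normalized states supported in the box $|\xi|\le\delta N$, $n_\perp\le\delta N$. Define

$$
Y=(1+|\xi|+n_\perp)(1+n_\perp)/N .
$$

Such states satisfy

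$$
\langle Y\rangle\le C\delta\langle H_0\rangle+C/(\delta N).\tag{18}
$$

For the part containing $|\xi|$, use $n_\perp\le C(\mathcal N+1)$ and $|\xi|\le\delta\xi^2+\delta^{-1}$. For the rest, note that in the box $(1+n_\perp)^2/N$ equals

$$
Z=(1+n_\perp)\min(1+n_\perp,1+\delta N)/N .
$$

Split the state into its $\mathcal N=0$ and $\mathcal N\ge1$ components. Since $Z\ge0$, its expectation is at most twice the sum of the two separate expectations. The first is $O(1/N)$. The second is at most $C\delta\langle\mathcal N\rangle$, because $Z\le C\delta(\mathcal N+1)$. This proves (18).

Now apply (4) to mode $0$ and write

$$
H=H_{\rm d}+\gamma p\zeta(n-1)p-\gamma[\zeta(n)L+{\rm h.c.}]+\frac D{2N}(a_0^{\dagger2}L+{\rm h.c.})+\frac DNL^\dagger L,\tag{19}
$$

where $H_{\rm d}$ is diagonal. We estimate the terms in the box.

- Taylor expansion, using $F'(\rho_*)=t_-$, gives
$$H_{\rm d}=NF(\rho_*)+{\rm const}+t_-n_0+[\kappa+O(\delta)]\xi^2/N+\sum_{k\ge1}\Omega_kn_k+O(Y),$$
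with a bounded constant.
- The second term is $[\mu+O(\delta)]p^2$.
- The third is $-\mu(L+L^\dagger)+O(Y)$, and the last is $O(Y)$. Both bounds follow by summing absolute values of matrix elements along each row.
- In the fourth term, use $a_0^{\dagger2}=n_*+\xi+1-i\sqrt2\,p\,a_0^\dagger$. This gives $\frac12D\rho_*(L+L^\dagger)+O(Y)$, plus a term bounded by $C\langle p^2\rangle^{1/2}\langle Y\rangle^{1/2}$.

Collecting the constants in $E_*$ and using (18), we obtain

$$
|\langle H-E_*-H_0\rangle|\le C\sqrt\delta\,\langle H_0\rangle+C\delta^{-3/2}N^{-1}\le CN^{-1/16}\langle H_0+\omega\rangle.\tag{20}
$$

For arbitrary states, (5) and uniform convexity give

$$
H-E_*\ge cH_0-C\sqrt N.\tag{21}
$$

To recover $p^2$ here, fix $\rho_1$ with $\sup_I\rho_*<\rho_1<1$. For $n\le\rho_1N$ we have $\zeta(n-1)\ge c$, while $p\,1_{n>\rho_1N}\,p\le C(n-n_*)^2/N$.

Choose smooth functions $\theta_1,\theta_2$ of $(\xi,n_\perp)/(\delta N)$ with $\theta_1^2+\theta_2^2=1$. Let $\theta_1$ be supported in the box and equal to $1$ on the box of half the size. Each of the operators $Q=H-E_*$ and $Q=H_0$ has a bounded number of off-diagonal entries per row. These have size $O(N)$ where the cutoffs vary, and they change occupations by at most two. Hence

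$$
Q=\theta_1Q\theta_1+\theta_2Q\theta_2+O(\delta^{-2}N^{-1}),
$$

and the error $O(N^{-3/4})$ is $o(\omega)$.

On the support of $\theta_2$ we have $H_0\ge cN^{3/4}$, and thus $H-E_*\ge cH_0$ by (21). Together with (20), this proves the first claim.

If a normalized state has $Q$-energy $O(\omega)$, multiplication by $\theta_1$ changes it by $o(1)$ in norm. The resulting state has energy at most $\langle Q\rangle+o(\omega)$ for the other operator. Min-max in both directions gives the second claim. The gap in Lemma 1 gives the third. ∎

This proves $\Delta E\asymp\omega$. Since $H$ conserves the parity of $n_0$, the ground state has even $n_0$. In the critical region we also obtain

$$
E_i-E_0=(\gamma/\ell)\big[\mathcal E_i-\mathcal E_0+o(1)\big].\tag{22}
$$

The sharper error in (10) is derived next.

### B. Fidelity susceptibility

*Uniform bound.* Put $T=H-E_0+\omega$. By (17), $H_0\le CT$. We also have

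$$
|\xi|+n_\perp\le C(\sigma/\omega)(H_0+\omega).\tag{23}
$$

For $t\ge0$, use $|\xi|\le\sigma+\xi^2/\sigma$. For $t<0$, use $t_-n_0+\kappa n_0^2/N+N^{-1/3}\ge c\omega^2n_0$. For $n_\perp$, use $\sigma\ge c$ and $\omega\le C$.

Thus $A=\sum_k\tau_kn_k-n_*$ obeys $\pm A\le C(\sigma/\omega)T$. Let $R$ be the inverse of $H-E_0$ on the complement of $\psi$, extended by zero. Then $\partial_J\psi=RA\psi$, and

$$
\sqrt\chi\le\|RT^{1/2}\|\;\|T^{-1/2}AT^{-1/2}\|\;\|T^{1/2}\psi\|\le C\sigma/\omega .
$$

*A summation formula.* Suppose that

$$
\sum_{m\le x}u_m-\int_0^x\vartheta=b+O\big((1+x)^{-1/2}\ln^q(2+x)\big).
$$

If $\phi$ is $C^1$ on $[0,\infty)$, and $\phi,\phi'$ decay rapidly, integration by parts gives

$$
\sum_mu_m\phi(m/\ell)=\int_0^\infty\vartheta(x)\phi(x/\ell)\,dx+b\,\phi(0)+O(\ell^{-1/2}\ln^q\ell).\tag{24}
$$

Since $\sum_{j\le m}w_j=(2m+1)w_m$, this applies to $u=w$ with $\vartheta=(\pi x)^{-1/2}$ and $b=q=0$.

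*Critical region.* Consider the trial state

$$
\Psi=\ell^{-1/4}\sum_j\sqrt{w_j}\,f_\lambda(j/\ell)\,|2j\rangle\otimes|{\rm vac}\rangle,
$$

with the vacuum taken at $J_c$. Restricting it to $n\le N$ costs less than any power of $1/N$. By (24), its norm is $1+O(1/\ell)$, and the $\lambda$-derivative of its norm is $O(1/\ell)$. We normalize it.

On $\Psi$, factors $n_0$ or $a_0^2$ cost $O(\ell)$, and operators of the other modes cost $O(1)$. The first factor $p$ costs $O(\ell^{-1/2})$ by (15), and a further one costs at most $O(\ell^{1/2})$. Since $N\asymp\ell^3$ and $t=O(\ell^{-2})$, Eq. (19) gives

$$
H\Psi=\Big[E_c+\gamma p^2-tn_0+\frac{\tilde U+2\gamma}{4N}n_0^2\Big]\Psi+O(\ell^{-2}),
$$

where $E_c$ is independent of $\lambda$.

By (15), $p^2$ acts on the sequence $v$ as

$$
-j(v_{j+1}-2v_j+v_{j-1})-\tfrac12(v_{j+1}-v_j).
$$

For $v_j=f(j/\ell)$, this equals $-\ell^{-1}(y\partial_y^2+\frac12\partial_y)f+O(\ell^{-2})$, with a rapidly decaying remainder. Write $\mathsf H=(\ell/\gamma)(H-E_c)$, and use a dot for $\partial_\lambda$. The same estimates apply to $\dot f$, so

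$$
(\mathsf H-\mathcal E_0)\Psi=r,\qquad \|r\|+\|\dot r\|=O(1/\ell).\tag{25}
$$

By Lemmas 1 and 2, $\langle\psi,\Psi\rangle\to1$. The lowest eigenvalue $\mathsf e$ of $\mathsf H$ therefore equals $\mathcal E_0+O(1/\ell)$. Repeating the construction with the first excited eigenfunction of $\mathfrak h_\lambda$ gives an eigenvalue $\mathcal E_1+O(1/\ell)$. By (22) it is the first excited one, which proves (10).

Put $\mathsf T=\mathsf H-\mathsf e+1$. The gap and (25) give $\|\mathsf T^{1/2}(\Psi-\psi)\|=O(1/\ell)$. By (23), $\pm\dot{\mathsf H}\le C\mathsf T$. Differentiate (25) and the exact eigenvalue equation, and pair them with $\Psi$ and $\psi$, respectively. This gives $\dot{\mathsf e}-\dot{\mathcal E}_0=O(1/\ell)$. Subtracting the two differentiated equations yields

$$
(\mathsf H-\mathsf e)(\dot\Psi-\dot\psi)=(\dot{\mathsf e}-\dot{\mathsf H})(\Psi-\psi)+O(1/\ell).
$$

After multiplication by $\mathsf T^{-1/2}$, the right side is $O(1/\ell)$. This bounds the component of $\dot\Psi-\dot\psi$ orthogonal to $\psi$. The parallel component is $\langle\psi-\Psi,\dot\Psi\rangle=O(1/\ell)$. Hence

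$$
\|\psi-\Psi\|+\|\dot\psi-\dot\Psi\|=O(1/\ell).\tag{26}
$$

Equation (24) gives $\|\dot\Psi\|^2=X+O(1/\ell)$, and (11) follows.

### C. Entanglement entropy

Convergence of states does not imply convergence of entropies when the distribution spreads. The next lemma supplies the missing control.

**Lemma 3.** *Suppose a probability distribution satisfies*

$$
\sum_mP_m|m-j_*|\le C\sigma,\qquad \|P\|_{3/2}\le C\sigma^{-1/3}.\tag{27}
$$

*Then $\sum_mP_m\ln^2(\sigma P_m)\le C'$. Two such distributions satisfy $|S[P]-S[Q]|\le C'\|P-Q\|_1^{1/2}$.*

*Proof.* Put $z_m=1+|m-j_*|/\sigma$.

- If $\sigma P_m\ge1$, then $\ln^2(\sigma P_m)\le C(\sigma P_m)^{1/2}$.
- If $z_m^{-3}\le\sigma P_m<1$, then $\ln^2(\sigma P_m)\le Cz_m$.
- Otherwise, $P_m\ln^2(\sigma P_m)\le C\sigma^{-1}z_m^{-2}$.

All three contributions have bounded sums, by (27) and $\sigma\ge c$.

The mixture $P^u=(1-u)P+uQ$ also satisfies (27), and $|Q_m-P_m|\le P^u_m/\min(u,1-u)$. Cauchy–Schwarz gives

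$$
|\partial_uS[P^u]|=\Big|\sum_m(Q_m-P_m)\ln(\sigma P_m^u)\Big|\le C\Big(\frac{\|P-Q\|_1}{\min(u,1-u)}\Big)^{1/2}.
$$

Integrate over $u$. ∎

*The ground state satisfies (27).* The first bound follows from (23) and $\langle H_0\rangle\le C\omega$.

For the second, decompose $\psi$ into components $\psi_{\mathbf k}$ with fixed occupations of the modes $k\ge1$. Put $\beta_{\mathbf k}=\|\psi_{\mathbf k}\|\|p\psi_{\mathbf k}\|$, so that $\sum_{\mathbf k}\beta_{\mathbf k}\le\|p\psi\|\le C\sqrt\omega$. By (16), the probability of $(n_0=2j,\mathbf k)$ is at most $C\beta_{\mathbf k}(j+1)^{-1/2}$.

A nonnegative sequence bounded by $a(j+1)^{-1/2}$, with total mass $\mathsf m$, has $3/2$-norm at most $Ca^{2/3}\mathsf m^{1/3}$. To see this, split the sum at $j+1=(\mathsf m/a)^2$. Now $P$ is a sum of translates of the sequences labelled by $\mathbf k$. By the Minkowski and Hölder inequalities, any part of the joint distribution with mass $\mathsf m$ contributes at most $C(\omega\mathsf m)^{1/3}$ to $\|P\|_{3/2}$.

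For $t\le N^{-2/3}$ this suffices, since $\sigma\asymp1/\omega$.

For $t>N^{-2/3}$ we have $j_*\asymp N\omega^2$ and $\langle\xi^2\rangle\le CN\omega$. The part $j<j_*/2$ has mass $O(1/(N\omega^3))$, so it contributes $O((N\omega^2)^{-1/3})=O(\sigma^{-1/3})$. On the part $j\ge j_*/2$, the probabilities are at most $C\beta_{\mathbf k}/\sqrt{j_*}$. Interpolating between the maximum and the sum gives a contribution $O((\omega/j_*)^{1/6})=O(\sigma^{-1/3})$. This proves (27).

*End of the proof of Theorem 2.* Lemma 3 gives $|S-\ln\sigma|\le C$. It also gives

$$
\Big|\frac{dS}{dJ}\Big|=\Big|\sum_m\partial_JP_m\,\ln(\sigma P_m)\Big|\le2\sqrt\chi\,\Big(\sum_mP_m\ln^2(\sigma P_m)\Big)^{1/2}\le C\sigma/\omega .
$$

In regime (a), Lemmas 1 and 2 give $\|P-P^B\|_1\to0$. The distribution $P^B$ satisfies (27) by the argument just given, so (7) follows from Lemma 3.

In regime (c), $P$ approaches in $1$-norm the convolution of a discrete Gaussian of variance $v\to\infty$ with a distribution of bounded mean. The convolution changes the Gaussian by $o(1)$ in $1$-norm, and Lemma 3 gives (8). ∎

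*The expansions (12) and (13).* For a vector $\varphi$ with components $\varphi_m$ in the sectors $n=2m$, put $\mathcal L\varphi=\bigoplus_m\varphi_m\ln\|\varphi_m\|^2$. Then

$$
S=-\langle\psi,\mathcal L\psi\rangle,\qquad \dot S=-2\langle\dot\psi,\mathcal L\psi\rangle .
$$

Adding $N^{-4}$ inside the logarithm changes each component by at most $N^{-2}$. It also makes $\mathcal L$ Lipschitz on bounded sets, with constant $O(\ln N)$. So an $O(1/\ell)$ change of $\psi$ and $\dot\psi$ alters these expressions by $O(\ell^{-1}\ln\ell)$.

By (26), we may replace $\psi$ by $\Psi$. We may further replace $f(j/\ell)$ by $f(n/2\ell)$. This costs $O(1/\ell)$, also after differentiation in $\lambda$, because $n_\perp$ has exponential tails in $|{\rm vac}\rangle$. Up to the negligible cutoff, the sector weights are now exactly

$$
Q_m=\ell^{-1/2}\,W_m\,f(m/\ell)^2 .
$$

The sequence $W$ is the convolution of $w$ with an exponentially decaying probability distribution. Hence $W_m=(\pi m)^{-1/2}+O(m^{-3/2})$, and (24) holds for $u=W$ with $b=0$. For $u=-W\ln W$, the limit $B$ exists and (24) holds with

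$$
\vartheta=\tfrac12(\pi x)^{-1/2}\ln\pi x,\qquad b=B,\qquad q=1 .
$$

Apply (24) to each term of

$$
-\sum_mQ_m\ln Q_m=\sum_mQ_m\big[\tfrac12\ln\ell-\ln W_m-\ln f(m/\ell)^2\big].
$$

The integrals combine to $\ln\ell+s(\lambda)$. The only boundary term is $Bf(0)^2/\sqrt\ell$, which proves (12). The same calculation for $-\sum_m\dot Q_m\ln Q_m$ proves (13).

*The signs.* Let $B_0$ be the constant obtained with $W=w$. In the product state $\Psi$, the variables $n_0$ and $n_\perp$ are independent, so the entropy of their sum is at least that of $n_0$. Expanding both entropies as above gives $B\ge B_0$.

Put $\vartheta(x)=(\pi x)^{-1/2}$, $I_m=\int_m^{m+1}\vartheta$ and $\Theta(u)=u-u\ln u$. Strict concavity gives

$$
\Theta(w_m)-\int_m^{m+1}\Theta(\vartheta)\,dx>(I_m-w_m)\ln w_m .
$$

The left sides sum to $B_0$. The partial sums of $I_m-w_m$ are

$$
T_m=\frac2{\sqrt\pi}\Big[\sqrt{m+1}-\frac{\Gamma(m+3/2)}{\Gamma(m+1)}\Big],
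$$

where $\Gamma(\cdot)$ is Euler's function. They are $O(m^{-1/2})$, and are nonnegative by log-convexity. The right sides therefore sum to $\sum_mT_m\ln(w_m/w_{m+1})\ge0$. Thus $B\ge B_0>0$.

Finally, put $u=\partial_\lambda\ln f$, and let $\bar y$ be the mean of $y$ in the state $f$. Differentiating the eigenvalue equation of $\mathfrak h_\lambda$ gives, for $y>0$,

$$
\sqrt y\,f^2\,\partial_yu=\int_0^y(\bar y-y')f(y')^2\,\frac{dy'}{\sqrt{y'}}>0 .
$$

So $u$ is strictly increasing. It has mean zero by normalization, hence $u(0)<0$. This completes the proof of Theorem 3. ∎

*Proof of the Corollary.* We have

$$
\omega\asymp N^{-1/3}(1+|\lambda|)^{1/2},\qquad \sigma/\omega\le CN^{2/3}(1+|\lambda|)^{-1/4}.
$$

Passing to the limit in (6) shows that $G\to\infty$ and $X,s'\to0$ as $|\lambda|\to\infty$. It also shows that $s\to\pm\infty$ as $\lambda\to\pm\infty$, so $\max s'>0$. Moreover, $G>0$ by simplicity of the eigenvalues, and $X>0$ because $u\ne0$.

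By (6), the three finite-$N$ extrema therefore lie in a bounded range of $\lambda$, where Theorem 3 applies. Equation (14) follows with $\beta$ equal to the minimum of $-B\,\partial_\lambda f_\lambda(0)^2$ over the compact set of maximizers of $s'$. ∎

Two consequences bear on the earlier numerics. First, by (14), the exponent of $\max dS/dJ$ estimated from the sizes $N$ and $2N$ is

$$
\tfrac23+[c_1+o(1)]N^{-1/6},\qquad c_1>0 .
$$

The corresponding corrections for the gap and the fidelity susceptibility are only $O(N^{-1/3})$. This agrees with the pattern in Table I, where the entropy exponent alone is systematically well above its limit.

Second, Refs. [1,6] observed that $S$ is not maximal at the transition, and (8) locates the maximum. For $\tilde U=0$ we have $v^2\propto\rho_*(1-\rho_*)^2/(4-3\rho_*)$, which peaks at $\rho_*=1-1/\sqrt3$. The corresponding hopping strength is

$$
J=J_c+\gamma\big[1-\tfrac12\,3^{1/4}(\sqrt3-1)\big].
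$$

Whenever this point lies in $I$, the maximizer of $S$ converges to it.

## IV. Summary

We have determined the atom-molecule entanglement entropy across the hopping-driven transition. It is bounded in the molecular phase, grows as $\frac13\ln N$ in the critical region, and grows as $\frac12\ln N$ in the mixed phase, with explicit constant terms. Its critical expansion contains a positive $N^{-1/6}$ term, which comes from the discreteness of the smallest atom numbers.

The minimal gap, maximal fidelity susceptibility and maximal entropy derivative have exponents $-1/3$, $4/3$ and $2/3$ for every $\tilde U>-\sqrt2g$. The interaction enters their leading terms only through $N/(\tilde U+\sqrt2g)$. For $\tilde U<-\sqrt2g$, the transition is of first order and its position depends on the interaction.

The results assume condition (3), a fixed number of modes, and no detuning between the hyperfine states. The shifts of the three extrema are proved to be $O(N^{-2/3})$. They are exactly of that order unless the relevant scaling function has an extremizer at $\lambda=0$, which we have not excluded.
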